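\documentclass[11pt]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PC}{\mathcal{P}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Kp}{C_{\mathrm{p}}}
\newcommand{\Lwpd}{L_{\mathrm{WPD}}}
\newcommand{\ip}[1]{\par\medskip\noindent\emph{#1}\ }

\title[Quotients of projection complexes without windmills]{Quotients of projection complexes without windmills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Mangahas proved that the quotient of a projection complex by a sufficiently spinning family of subgroups is hyperbolic, and that a non-elementary WPD action passes to the quotient. We give a short proof of both theorems. The original argument rests on windmills, a free product decomposition of the kernel, and an analysis of normal forms in that free product. We replace all three by one induction on the vertices of an orbit, whose only geometric input is the bounded geodesic image property.
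\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The projection complexes of Bestvina--Bromberg--Fujiwara~\cite{BBF} are quasi-trees that record how a collection of spaces project to one another. Each vertex $v$ of a projection complex $\PC$ carries a function $d_v$ on pairs of vertices other than $v$, and one can picture $d_v(x,y)$ as the angle between $x$ and $y$ seen from $v$. These functions control geodesics through the \emph{bounded geodesic image} property: there is a constant $C$ such that whenever $d_v(x,y) > C$, every geodesic from $x$ to $y$ contains $v$.

Clay--Mangahas--Margalit~\cite{CMM} introduced a notion of large rotation in this setting. Let a group $G$ act on $\PC$ and let $L>0$. An \emph{equivariant $L$--spinning family} assigns to each vertex $v$ a subgroup $R_v$ of $G$ fixing $v$, subject to two conditions.
\begin{itemize}
\item \emph{Equivariance:} $gR_vg^{-1} = R_{gv}$ for all $g \in G$.
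\item \emph{Spinning:} $d_v(y,ry) \geq L$ for every vertex $y \neq v$ and every nontrivial $r \in R_v$.
\end{itemize}
The $R_v$ generate a normal subgroup of $G$, which we always denote by $H$. For large $L$, it is shown in~\cite{CMM} that $H$ is a free product of some of the $R_v$. Building on the proof of that result, Clay--Mangahas~\cite{CM} established two theorems about the quotient by $H$. The purpose of this paper is to prove them directly. The first is \cite[Theorem~1.1]{CM}, here with an explicit constant.

\begin{theorem}\label{thm:hyp}
Let $G$ act on a projection complex $\PC$ with bounded geodesic image constant $C$, and let $\delta$ be a hyperbolicity constant for $\PC$. If $H$ is generated by an equivariant $L$--spinning family with $L > 8C$, then $\PC/H$ is $\delta$--hyperbolic.
\end{theorem}

The second theorem needs some terminology for a group $G$ acting by isometries on a metric space. An element $f$ is \emph{hyperbolic} if $\lim d(x,f^nx)/n > 0$. Hyperbolic elements $f_1$ and $f_2$ are \emph{independent} if $d(f_1^{m}x,f_2^{n}x) \to \infty$ as $m,n \to \pm\infty$. Neither condition depends on the point $x$. Following Bestvina--Fujiwara~\cite{BF}, a hyperbolic element $f$ is \emph{WPD} if for each point $x$ and each $D \geq 0$ there is an $M \geq 0$ such that only finitely many elements of $G$ move both $x$ and $f^Mx$ by at most $D$. An action with two independent WPD elements is a \emph{non-elementary WPD action}. The following is \cite[Theorem~1.2]{CM}.

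\begin{theorem}\label{thm:wpd}
Let $G$ act on a projection complex $\PC$ with independent WPD elements $f_1$ and $f_2$. There is a constant $\Lwpd = \Lwpd(\PC,f_1,f_2)$ such that, whenever $H$ is generated by an equivariant $L$--spinning family with $L \geq \Lwpd$, the images of $f_1$ and $f_2$ are independent WPD elements for the action of $G/H$ on $\PC/H$. In particular, this is a non-elementary WPD action.
\end{theorem}

As in \cite[Corollary~1.3]{CM}, a criterion of Osin~\cite{Osin} then applies.

\begin{corollary}\label{cor:ah}
In the situation of Theorem~\ref{thm:wpd}, the group $G/H$ is acylindrically hyperbolic.
\end{corollary}

Like Clay--Mangahas, we follow the plan of Dahmani--Hagen--Sisto~\cite{DHS}, which is to lift triangles and quadrilaterals from the quotient. A polygon lifts to a path from some vertex $x$ to some $hx$ with $h \in H$, and one tries to close this path by repeatedly rotating a terminal segment of it. The difficulty lies in the \emph{shortening} step, which says that suitable rotations exist and that the process ends.

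In~\cite{CM} this step has several layers. The group $H$ is exhausted using windmills, a device of Dahmani--Guirardel--Osin~\cite{DGO}. The free product theorem of~\cite{CMM} provides normal forms, and its proof provides estimates at the pivot points of these normal forms. One then defines a complexity on conjugacy classes and finds a pivot point at which it can be lowered \cite[Proposition~3.2]{CM}. The shortening step in~\cite{DHS} likewise depends on the windmills of Dahmani~\cite{Dahmani}. Bestvina--Dickmann--Domat--Kwak--Patel--Stark~\cite{BDDKPS} later streamlined the proof of the free product theorem, still using windmills, and Abbott--Berlyne--Mangioni--Ng--Rasmussen~\cite{ABMNR} adapted the method of~\cite{CM} to coned-off hyperbolic graphs.

Our observation is that shortening requires no knowledge of the structure of $H$. Fix $x$, and consider the vertices that can be carried to $x$ by successive rotations, each made at a vertex where a geodesic from $x$ turns through a large angle. We show that the set of such vertices is invariant under every $R_w$, so that it contains $Hx$ (Proposition~\ref{prop:shorten}). The reason is that bends at two different vertices of a geodesic can be made in either order. The induction built on this fact follows the pattern of Newman's diamond lemma~\cite{Newman} and Whitehead's peak reduction~\cite{Whitehead}. In a different setting, that of random relators, Choi--Talbott \cite[Section~4]{CT} also give a direct proof of a Greendlinger-type lemma. Their argument begins by factoring conjugates of relators into ``tight'' conjugates, by induction on displacement.

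Proposition~\ref{prop:shorten} is the new ingredient. The deductions from it are condensed forms of arguments in~\cite{DHS,CM}, and we give them in full. We neither use nor reprove the free product theorem. The proof of Theorem~\ref{thm:hyp} also uses so little about $\PC$ that it holds for any hyperbolic graph with functions $d_v$ satisfying properties (P1) and (P2) below.

\subsection{Outline of Paper} Section~\ref{sec:prelims} fixes conventions and describes angles and bending. Section~\ref{sec:shortening} contains the shortening argument. We use it to lift polygons in Section~\ref{sec:lifting} and deduce Theorem~\ref{thm:hyp} in Section~\ref{sec:proof hyp}. Section~\ref{sec:bounded} has two lemmas on sets with bounded projections, from which Theorem~\ref{thm:wpd} and Corollary~\ref{cor:ah} follow in Section~\ref{sec:proof wpd}.

\section{Projection complexes, Angles and Bending}\label{sec:prelims}

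Here we list the properties of projection complexes that we need and record two elementary facts about paths. All paths are edge paths, and constant paths count as geodesics. A connected graph, with its path metric $d$, is \emph{$\delta$--hyperbolic} if in every geodesic triangle with corners at vertices, each side lies in the $\delta$--neighborhood of the other two. Allowing corners inside edges affects only the value of $\delta$.

\subsection{Projection Complexes}

We use the term as in \cite[Section~2.1]{CM}. The construction will not matter. All we need is that a projection complex $\PC$ is a connected simplicial graph with vertex set $V$, equipped with functions $d_v \colon (V \setminus \{v\})^2 \to [0,\infty)$ for $v \in V$ and constants $C,\Kp \geq 0$, such that the following hold.
\begin{itemize}
\item[(P1)] Each $d_v$ is symmetric and satisfies the triangle inequality.
\item[(P2)] \emph{Bounded geodesic image.} If some geodesic from $x$ to $y$ misses $v$, then $d_v(x,y) \leq C$.
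\item[(P3)] \emph{Bounded path image.} If some path from $x$ to $y$ misses the $2$--neighborhood of $v$, then $d_v(x,y) \leq \Kp$.
\item[(P4)] $\PC$ is $\delta$--hyperbolic for some $\delta$.
\end{itemize}
The first three properties are part of the definition in~\cite{CM}, where $C$ is called $C_{\mathrm g}$. The fourth holds because $\PC$ is quasi-isometric to a tree \cite[Theorem~3.16]{BBF}. We use (P3) only in Lemma~\ref{lem:orbits}.

An action of $G$ on $\PC$ is an action by graph automorphisms such that $d_{gv}(gx,gy) = d_v(x,y)$. From now on $G$ acts on $\PC$, and $H$ is generated by an equivariant $L$--spinning family $\{R_v\}$.

\subsection{Angles}

If a path passes through consecutive vertices $a,v,b$, its \emph{angle} at this occurrence of $v$ is $d_v(a,b)$. The next lemma is a version of a familiar principle; compare the canoeing paths of~\cite{BDDKPS}.

\begin{lemma}\label{lem:angle}
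Let $\gamma$ be the concatenation of nonconstant geodesics from $x$ to $v$ and from $v$ to $y$, and let $\omega$ be its angle at $v$.
\begin{enumerate}
\item We have $|d_v(x,y) - \omega| \leq 2C$.
\item If $\omega > 3C$, then $\gamma$ is a geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the vertices just before and just after $v$. The subpaths from $x$ to $a$ and from $b$ to $y$ are geodesics missing $v$. Thus $d_v(x,a) \leq C$ and $d_v(b,y) \leq C$, which gives (1). If $\omega > 3C$ then $d_v(x,y) > C$, so $v$ lies on a geodesic from $x$ to $y$. Hence $d(x,y) = d(x,v) + d(v,y)$, which is the length of $\gamma$.
\end{proof}

\subsection{Bending}

Let $\gamma = \gamma_1\gamma_2$ be a path from $x$ to $y$, split at a vertex $w$, and let $s \in R_w$. As in~\cite{CM}, to \emph{bend $\gamma$ at $w$ by $s$} is to replace it with the path $\gamma_1(s\gamma_2)$ from $x$ to $sy$. Bending preserves the length of a path and its image in $\PC/H$. It also preserves the angle at every position other than the bending point, since the three vertices that define such an angle are either all left in place or all translated by $s$.

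\section{Shortening via large angles}\label{sec:shortening}

This section contains the main step of the proof. Fix a vertex $x$ and write $|y| = d(x,y)$.

\ip{Moves.} Suppose that some geodesic from $x$ to $y$ has angle at least $L - 3C$ at an interior vertex $v$, and let $r \in R_v$. We then write $y \to ry$ and call this a \emph{move at $v$}. Every move satisfies
\begin{equation}\label{eq:move}
|ry| \leq |y| \qquad \text{and} \qquad d_v(x,y) \geq L - 5C.
\end{equation}
The first inequality follows by bending the geodesic at $v$ by $r$, and the second from Lemma~\ref{lem:angle}(1).

\begin{proposition}\label{prop:shorten}
If $L > 6C$, then for every $y \in Hx$ there is a finite, possibly empty, sequence of moves $y \to \cdots \to x$.
\end{proposition}

\begin{proof}
Let $S$ be the set of vertices $y$ that admit such a sequence, and let $n(y)$ be the least number of moves needed. Since $x \in S$, it is enough to prove that every $y \in S$ has the following property:
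\begin{equation}\tag{$*$}
sy \in S \quad \text{for every vertex $w$ and every $s \in R_w$.}
\end{equation}
We use induction on the pair $(|y|,n(y))$, ordered lexicographically.

Fix $y$, $w$ and $s$. There is nothing to prove if $s = 1$ or $w = y$. By equivariance, an element fixing $x$ takes moves to moves and so preserves $S$; this settles the case $w = x$. Assume then that $s \neq 1$ and $w \notin \{x,y\}$.

If $y = x$, let $\gamma$ be the constant path at $x$; only Case~1 below can then occur. If $y \neq x$, let $y \to ry$ be the first move of a shortest sequence. Thus $r \in R_v$, and some geodesic $\gamma$ from $x$ to $y$ has angle at least $L-3C$ at $v$. As $|ry| \leq |y|$ and $n(ry) < n(y)$, the vertex $ry$ has property $(*)$ by induction.

\ip{Case 1: $w$ is not on $\gamma$.} Then $d_w(x,y) \leq C$, so spinning gives $d_w(x,sy) \geq L - C > C$. A geodesic from $x$ to $sy$ therefore has $w$ as an interior vertex, and its angle there is at least $L - 3C$ by Lemma~\ref{lem:angle}(1). Hence $sy \to y$ is a move, and $sy \in S$.

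\ip{Case 2: $w = v$.} Then $sr^{-1} \in R_v$, so $sy = (sr^{-1})ry$ lies in $S$ by $(*)$ for $ry$.

\ip{Case 3: $w$ is on $\gamma$ and $w \neq v$.} Bend $\gamma$ at $w$ by $s$ to obtain a path $\gamma'$ from $x$ to $sy$, and set
\[
(v',r') = \begin{cases} (v,r) & \text{if $v$ precedes $w$ on $\gamma$,} \\ (sv,\,srs^{-1}) & \text{if $w$ precedes $v$ on $\gamma$.} \end{cases}
\]
Then $r' \in R_{v'}$, and $v'$ occupies the same position on $\gamma'$ as $v$ does on $\gamma$. The angle of $\gamma'$ at this position is still at least $L - 3C$. Bend $\gamma'$ there by $r'$ to obtain a path $\gamma''$ of length $|y|$ from $x$ to $z = r'sy$. According to the order of $v$ and $w$, we have
\[
z = (rsr^{-1})\,ry \qquad \text{or} \qquad z = s\,ry;
\]
see Figure~\ref{fig:square}. Since $rsr^{-1} \in R_{rw}$ and $s \in R_w$, property $(*)$ for $ry$ shows that $z \in S$.

If $|z| < |y|$, then $z$ has property $(*)$ by induction, and so $sy = (r')^{-1}z \in S$.

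Otherwise $\gamma''$ is a geodesic. The parts of $\gamma'$ before and after $v'$ are translates of subpaths of $\gamma''$, so they are geodesics too. They meet at an angle of at least $L - 3C > 3C$, so $\gamma'$ is a geodesic by Lemma~\ref{lem:angle}(2). Hence $sy \to z$ is a move at $v'$, and again $sy \in S$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (y) at (0,1.6) {$y$};
\node (ry) at (3,1.6) {$ry$};
\node (sy) at (0,0) {$sy$};
\node (z) at (3,0) {$z$};
\draw[->,thick] (y) -- node[above] {$r$} (ry);
\draw (y) -- node[left] {$s$} (sy);
\draw (ry) -- node[right] {$rsr^{-1}$ or $s$} (z);
\draw[->,thick,dashed] (sy) -- node[below] {$r'$} (z);
\end{tikzpicture}
\caption{The square in Case~3. Either $|z| < |y|$ or the dashed arrow is a move.}\label{fig:square}
\end{figure}

The last step is the reason for defining moves by the angle of a geodesic at $v$ rather than by $d_v(x,y)$. Bending elsewhere preserves the angle exactly, so no error accumulates in the induction.

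\section{Lifting Polygons}\label{sec:lifting}

We now use moves to close up the lift of a polygon, by the argument of \cite[Proposition~4.3]{DHS} and \cite[Proposition~4.3]{CM}. A single statement will serve for both theorems.

\ip{The quotient graph.} Suppose $L > 6C$. A move starting at $y$ requires $|y| \geq 2$, so by Proposition~\ref{prop:shorten} no element of $H$ inverts an edge. Thus $\PC/H$ is a graph whose vertices and edges are the $H$--orbits of those of $\PC$. We denote images in $\PC/H$ and in $G/H$ by a bar. A path in $\PC/H$ can be lifted starting from any preimage of its initial vertex. The quotient map is $1$--Lipschitz, so if $\bar\alpha$ is a geodesic then so is $\alpha$.

\ip{Bounded sets.} We call a set $A$ of vertices of $\PC$ \emph{$B$--bounded} if $d_v(a,b) \leq B$ for all $a,b \in A$ and all vertices $v \notin \{a,b\}$. This property passes to subsets and to $G$--translates.

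\begin{proposition}\label{prop:lift}
Let $k \geq 1$, $B \geq C$ and $L > kB + 5C$. Let $\alpha = \alpha_1 \cdots \alpha_k$ be a path in $\PC$ whose endpoints lie in the same $H$--orbit, and let $I \subseteq \{1,\dots,k\}$. Suppose that
\begin{enumerate}
\item for $i \in I$, the endpoints of $\alpha_i$ form a $B$--bounded set; and
\item for $i \notin I$, the path $\bar\alpha_i$ is a geodesic.
\end{enumerate}
Then there is a closed path $\beta_1 \cdots \beta_k$ in $\PC$ such that $\bar\beta_i = \bar\alpha_i$ for all $i$, and $\beta_i$ is an $H$--translate of $\alpha_i$ for $i \in I$.
\end{proposition}

\begin{proof}
Let $\alpha_i$ run from $x_{i-1}$ to $x_i$. As $L > 6C$, Proposition~\ref{prop:shorten} with $x = x_0$ gives a sequence of moves from $x_k$ to $x_0$. We use induction on its length. If it is empty, then $\alpha$ is already closed. Otherwise let $x_k \to rx_k$ be the first move, made at $v$.

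If $v = x_i$ for some $i$, bend $\alpha$ at that corner by $r$. If not, then $d_v(x_0,x_k) > kB$ by~\eqref{eq:move}, and so $d_v(x_{i-1},x_i) > B$ for some $i$. This index is not in $I$, so $\alpha_i$ is a geodesic, and it contains $v$ because $B \geq C$. Bend $\alpha$ by $r$ at this point of $\alpha_i$.

In both cases we obtain a path from $x_0$ to $rx_k$ in which every side has kept its image in $\PC/H$, and every side indexed by $I$ has been left in place or translated by $r$. The new path satisfies (1) and (2), and the inductive hypothesis applies to it.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:proof hyp}

Hyperbolicity of the quotient follows from the case of triangles.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Given a geodesic triangle in $\PC/H$, lift its three sides one after another to get a path in $\PC$ with endpoints in the same $H$--orbit. Since $L > 8C$, Proposition~\ref{prop:lift} applies with $k = 3$, $B = C$ and $I = \emptyset$. It gives a geodesic triangle in $\PC$ whose sides map onto the sides of the given triangle. Each side of the lifted triangle lies in the $\delta$--neighborhood of the other two, and the $1$--Lipschitz quotient map preserves this property.
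\end{proof}

\section{Bounded projections}\label{sec:bounded}

Two lemmas remain before we can prove Theorem~\ref{thm:wpd}. The first supplies a bounded set and does not involve the spinning family. It is taken from \cite[Section~7]{CM}; we shorten the proof by reducing to a finite set, as in \cite[Section~2]{DHS}.

\begin{lemma}\label{lem:orbits}
If $f_1, f_2 \in G$ are hyperbolic and $x$ is a vertex of $\PC$, then $\grp{f_1}x \cup \grp{f_2}x$ is $B$--bounded for some $B$.
\end{lemma}

\begin{proof}
Consider first a single hyperbolic element $f$. Choose a path $\alpha$ from $x$ to $fx$ and an integer $N \geq 1$ such that $d(\alpha,f^n\alpha) > 4$ whenever $|n| \geq N$. For any vertices $a$ and $b$, property (P2) allows only finitely many $v$ with $d_v(a,b) > C$. Hence the finite set $\{x,fx,\dots,f^Nx\}$ is $B_0$--bounded for some $B_0$.

We claim that for every vertex $v$, the function $d_v$ is at most $B_0 + 2\Kp$ on pairs from $\grp{f}x \setminus \{v\}$. Any two indices $j$ for which $f^j\alpha$ meets the $2$--neighborhood of $v$ differ by less than $N$. After translating $v$ by a power of $f$, we may assume that all such indices lie in $\{0,\dots,N-1\}$. Then (P3) gives $d_v(f^nx,x) \leq \Kp$ for $n < 0$ and $d_v(f^nx,f^Nx) \leq \Kp$ for $n > N$. The claim follows from the triangle inequality.

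Thus each $\grp{f_i}x$ is $B_i$--bounded for some $B_i$. To estimate $d_v$ between points of different orbits, pass through $x$ if $v \neq x$, and through $f_1x$ and $f_2x$ if $v = x$. This shows that we may take $B = B_1 + B_2 + d_x(f_1x,f_2x)$.
\end{proof}

The second lemma is the case of quadrilaterals in Proposition~\ref{prop:lift}. It says that one element of $H$ realizes two distances in the quotient at once.

\begin{lemma}\label{lem:pairs}
Let $B \geq C$ and $L > 4B + 5C$. If $\{a,b\}$ and $\{a',b'\}$ are $B$--bounded, then there is an $h \in H$ such that
\[ d(a,ha') = d(\bar a,\bar a') \qquad \text{and} \qquad d(b,hb') = d(\bar b,\bar b'). \]
\end{lemma}

\begin{proof}
Let $\alpha_1$ be any path from $a$ to $b$. Let $\alpha_2$ be a lift, starting at $b$, of a geodesic from $\bar b$ to $\bar b'$; it ends at $h_0b'$ for some $h_0 \in H$. Let $\alpha_3$ be any path from $h_0b'$ to $h_0a'$. Let $\alpha_4$ be a lift, starting at $h_0a'$, of a geodesic from $\bar a'$ to $\bar a$.

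Apply Proposition~\ref{prop:lift} with $I = \{1,3\}$, and translate the resulting closed path by an element of $H$ so that $\beta_1 = \alpha_1$. Then $\beta_3$ runs from $hb'$ to $ha'$ for some $h \in H$. The side $\beta_2$ joins $b$ to $hb'$, and the side $\beta_4$ joins $ha'$ to $a$. Both are lifts of geodesics, so they are geodesics of the required lengths.
\end{proof}

\section{Proof of Theorem~\ref{thm:wpd}}\label{sec:proof wpd}

We apply Lemma~\ref{lem:pairs} twice, once for hyperbolicity and independence and once for the WPD condition.

\begin{proof}[Proof of Theorem~\ref{thm:wpd}]
Fix a vertex $x$. By Lemma~\ref{lem:orbits}, the set $A = \grp{f_1}x \cup \grp{f_2}x$ is $B$--bounded for some $B \geq C$. Set $\Lwpd = 4B + 5C + 1$ and suppose that $L \geq \Lwpd$.

Given $a,b \in A$, apply Lemma~\ref{lem:pairs} with $a' = b' = a$. The first equality says that $ha = a$, and the second then reads $d(b,a) = d(\bar b,\bar a)$. So the quotient map preserves distances on $A$. It follows that $\bar f_1$ and $\bar f_2$ are hyperbolic and independent.

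Now let $f \in \{f_1,f_2\}$, let $q$ be a point of $\PC/H$ and let $D \geq 0$. Put $D' = D + 2d(q,\bar x)$. Choose $M$ so that the set $F$ of elements of $G$ moving both $x$ and $f^Mx$ by at most $D'$ is finite. Suppose that $g \in G$ and that $\bar g$ moves both $q$ and $\bar f^Mq$ by at most $D$. Then $\bar g$ moves both $\bar x$ and $\bar f^M\bar x$ by at most $D'$. Lemma~\ref{lem:pairs}, applied to $\{x,f^Mx\}$ and $\{gx,gf^Mx\}$, gives an $h \in H$ with
\[ d(x,hgx) \leq D' \qquad \text{and} \qquad d(f^Mx,hgf^Mx) \leq D'. \]
That is, $hg \in F$. Hence $\bar g$ lies in the image of $F$ in $G/H$, which is finite, and so $\bar f$ is WPD.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ah}]
By \cite[Theorem~1.2]{Osin}, a group that is not virtually cyclic and acts on a hyperbolic space with a WPD element is acylindrically hyperbolic. Since $\Lwpd > 8C$, the graph $\PC/H$ is hyperbolic by Theorem~\ref{thm:hyp}. By Theorem~\ref{thm:wpd}, the elements $\bar f_1$ and $\bar f_2$ are WPD and independent. They therefore generate infinite cyclic subgroups with trivial intersection, so $G/H$ is not virtually cyclic.
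\end{proof}

\end{document}
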